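# Gaussian Multiuser Successive Refinement Beyond Two Users and Two Layers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the multiuser successive refinement (MSR) problem with $K$ users and $L$ layers for the Gaussian source under mean squared error. The rate-distortion region is known for $K=L=2$. We extend this characterization to two users and any number of layers, provided that the weaker user suffers no loss in layers $2,\dots,L-1$. The proviso is void for $L=2$, and the formula fails without it for $L=3$. It is then shown that no comparable characterization exists in general. For an explicit family of rate-distortion tuples, achievability is equivalent to the approximate solvability of linear equations in orthogonal projections. Consequently, for $K,L\ge28$ the region has no finite description in terms of arithmetic, exponentials and logarithms, and for all sufficiently large fixed $K$ and $L$ it is not computable. Both conclusions also hold for the quadratic Gaussian multiple description problem.

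## I. Introduction

In the MSR problem of Pradhan and Ramchandran [2], a server sends a source to several users in several rounds. Each user receives everything sent to the weaker users, and reconstructs the source after each round. Tian, Chen and Diggavi [1] found the complete Gaussian rate-distortion region for two users and two layers, building on the two-description results of Ozarow [3] and of El Gamal and Cover [4]. They left larger systems open.

Later work has concentrated on the related multiple description (MD) problem. For individual and central decoders, the Gaussian sum rate [5] and rate region [6] are known. The sum rate is also known for tree-structured constraints [7], and constant-gap approximations are given in [8], [9]. These exact results do not cover larger MSR systems, where the sets of descriptions seen by different decoders overlap in many ways. For discrete sources, two-letter codes were recently shown to beat the best known single-letter region [10].

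In this work we first extend the theorem of [1] to two users and $L$ layers, under a condition on the intermediate layers of the weaker user. We then ask for a computable characterization for all $K$ and $L$, and prove that there is none.

The obstruction is a rigidity phenomenon. Certain constraints force a description to describe a subspace of the source block, however nonlinear the encoder may be. Further constraints impose linear equations on the projections onto these subspaces. Known results on sums of projections [11] and the theorem $\mathrm{MIP}^*=\mathrm{RE}$ [12], [13] can then be applied.

Undecidability is known for network coding [14] and for limits of entropy vectors [15], with the size of the problem as part of the input. Here the source and the network are fixed, and only the rates and distortions vary. The closest precedent is the undecidability of membership in quantum correlation sets of constant size [16].

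The paper is organized as follows. Section II defines the problem, and Section III recalls an achievable region. Section IV treats two users. Section V relates larger systems to projections, Section VI derives the two impossibility results, and Section VII concludes.

## II. Problem Definition

The source is i.i.d. $\mathcal N(0,1)$, and $X\in\mathbb R^n$ denotes a source block. Logarithms are natural.

**Definition 1.** An MSR code consists of finite-valued functions $\phi_{kl}$ of $X$, called descriptions, for $1\le k\le K$ and $1\le l\le L$. Decoder $(k,l)$ estimates $X$ from all $\phi_{k'l'}$ with $k'\le k$ and $l'\le l$.

**Definition 2.** A tuple $(R_{kl},D_{kl})$ with $R_{kl}\ge0$ and $D_{kl}>0$ is achievable if there are codes, with $n\to\infty$, in which $\phi_{kl}$ has rate at most $R_{kl}+o(1)$ and decoder $(k,l)$ has mean squared error at most $D_{kl}+o(1)$. The set of achievable tuples is $\mathcal Q_{K,L}$.

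The MD region $\mathcal M_N$ is defined likewise, with $N$ descriptions and a decoder for each subset. Both regions are closed, and are preserved when a coordinate increases. Unspecified rates are $0$ and unspecified distortions are $1$.

If the $i$-th of $N$ descriptions is placed at position $(i,N+1-i)$, then decoder $(k,l)$ sees the interval $[N+1-l,k]$. Thus an MD problem that constrains only intervals is an MSR problem whenever $K,L\ge N$.

All entropies and informations are divided by $n$. For random vectors or matrices, $\langle U,V\rangle=\frac1n\mathbb E[U\cdot V]$ and $\|U\|^2=\langle U,U\rangle$. The mmse is measured in this norm. The normalized trace is $\tau$.

A *message* is a finite-valued function $F$ of $X$. Let $B_t$ be an independent standard Brownian motion in $\mathbb R^n$, and put

$$Y_t=X+B_t,\quad m_F=\mathbb E[X|F],\quad \rho_F(t)=-\tfrac1t\mathbb E[B_t|F,Y_t],\quad f(d,t)=\tfrac12\log\tfrac{1+t}{d+t},$$

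with $f(d,\infty)=0$. The vector $\rho_F(t)$ is the score of $Y_t$ given $F$. With $D=\mathrm{mmse}(X|F)$, the following facts are standard [17]:

$$f(D,t)\le I(F;Y_t)\le f(e^{-2H(F)},t),\tag{1}$$

$$2\tfrac{d}{dt}H(F|Y_t)=\|\rho_F(t)\|^2-\tfrac1{1+t},\tag{2}$$

$$\Big\|\rho_F(t)+\frac{Y_t-m_F}{D+t}\Big\|^2=\|\rho_F(t)\|^2-\frac1{D+t},\tag{3}$$

$$\rho_F(t)=\mathbb E[\rho_G(r)|F,Y_t]\quad\text{if $r\le t$ and $F$ is a function of $G$}.\tag{4}$$

The upper bound in (1) is the entropy power inequality (EPI), and (2) is de Bruijn's identity. By Stam's inequality and (3), the function $\|\rho_F(t)\|^{-2}-t$ is nondecreasing with values in $[0,D]$.

## III. An Achievable Region

We use the layered form of the El Gamal–Cover scheme; see [18] and the recursive mutual covering lemma in [19].

**Lemma 1.** Let the descriptions be indexed by a finite partially ordered set. Let $X$ be a block of any fixed length, and let $(U_v)$ be jointly Gaussian with $X$. Suppose that for every down-set $S$, the sum $\sum_{v\in S}R_v$ is at least

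$$D\Big(P_{XU_S}\,\Big\|\,P_X\prod_{v\in S}P_{U_v|U_{<v}}\Big)$$

per source letter. Then the distortions $\mathrm{mmse}(X|U_S)$ are achievable for all down-sets $S$ simultaneously.

The codebook of $U_v$ is superimposed on the codewords below $v$. Two index tuples share exactly the codewords in a down-set, so the usual second-moment argument gives one condition for each down-set.

## IV. Two Users and Many Layers

Let $K=2$. A *node* is a pair $(i,j)$ with $0\le j\le i\le L$, and nodes are ordered componentwise. A *cell* is a node with $1\le j<i$. Put

$$R(i,j)=\sum_{l\le i}R_{1l}+\sum_{l\le j}R_{2l}.$$

An *array* assigns a number $c_{ij}\ge0$ to each node, with $c_{00}=0$. It determines $d_{ij}$ through $1/d_{ij}=1+\sum_{v\le(i,j)}c_v$. For a cell, write $(a_0,a_1,a_2,a_3)=(d_{i-1,j-1},d_{i,j-1},d_{i-1,j},d_{ij})$ and

$$E_{ij}=\max_{t\in[0,\infty]}\big[f(a_1,t)+f(a_2,t)-f(a_0,t)-f(a_3,t)\big].\tag{5}$$

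Finally, let $G_{ij}=f(d_{ij},0)+\sum_{\text{cells }v\le(i,j)}E_v$.

**Theorem 1.** Let $L\ge2$, and suppose that $D_{1l}=e^{-2R(l,0)}$ for $2\le l\le L-1$. Then $(R,D)\in\mathcal Q_{2,L}$ if and only if there is an array with

$$d_{l0}\le D_{1l},\qquad d_{ll}\le D_{2l},\qquad G_{ij}\le R(i,j)$$

for all $l$ and all nodes. The "if" part holds without the hypothesis.

For $L=2$ the hypothesis is void. The converse is then the theorem of [1], whose optimal test channels yield such an array. For $L\ge3$ we use one Ozarow noise level for each cell, a saddle point as in [6], and a single-crossing argument as in [20].

### A. Proof of Theorem 1

**Converse.** Let $L\ge3$ and let $(R,D)$ be achievable.

*Step 1: a stationary array.* Fix $d_{l0}=e^{-2R(l,0)}$ for $l<L$, and $d_{L0}=\min(D_{1L},d_{L-1,0})$. The conditions at the nodes $(l,0)$ then hold. Over the remaining variables $1/d_{ij}$, minimize

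$$\mu=\max_{j\ge1}\,[G_{ij}-R(i,j)]$$

subject to $c\ge0$ and $d_{ll}\le D_{2l}$. We must find a feasible array with $\mu\le0$.

To make the problem smooth, first add $\epsilon$ to each $c_{l0}$, $l\ge1$, and require $c_{ll}\ge\epsilon$. The $t$-derivative of the bracket in (5) has the sign of

$$(a_1-a_3)\frac{(a_0+t)(a_2+t)}{(a_1+t)(a_3+t)}-(a_0-a_2),$$

which is now strictly decreasing. At $t=0$ the derivative equals $c_{ij}/2$. So the maximizer $t_{ij}$ is unique, it vanishes exactly when $c_{ij}=0$, and $E_{ij}$ is continuously differentiable. Minimizers exist and stay bounded, since $G_{LL}\ge f(d_{LL},0)$. The Karush–Kuhn–Tucker conditions give a probability vector $\beta$, supported on nodes attaining $\mu$, for which $\sum\beta_vG_v$ is stationary.

We may take the support of $\beta$ to be a chain. Suppose it contains $(i,j)$ and $(i',j')$ with $i<i'$ and $j>j'$. Then $G_{i'j}+G_{ij'}-G_{ij}-G_{i'j'}$ is a sum, over the cells in between, of $E_v$ minus the bracket in (5) at $t=0$. It is nonnegative everywhere, and it vanishes at our array by maximality. Hence those cells have $t_v=0$, and its gradient vanishes too. Weight can therefore be moved to $(i',j)$ and $(i,j')$. A choice of $\beta$ maximizing $\sum\beta_{ij}\,ij$ is thus supported on a chain.

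Let $\epsilon\to0$ along a subsequence on which the array, $\beta$ and $t$ converge and the active constraints do not change. Finitely generated cones are closed, so stationarity passes to the limit. Put $w_{ij}=\sum_{v\ge(i,j)}\beta_v$, $t_{ii}=\infty$, and

$$\kappa_{ij}(s)=w_{ij}\mathbf 1\{s<t_{ij}\},\qquad z_{ij}(d)=d^2\int_0^\infty\frac{\kappa_{ij}(s)}{(d+s)^2}\,ds=\frac{w_{ij}}{1/d+1/t_{ij}}.$$

Let $\nu_{ij}\ge0$ be the multiplier of $c_{ij}\ge0$, and put $\tilde z=z-\nu$. All of these are zero for $i=L+1$. Stationarity reads

$$\tilde z_{ij}-\tilde z_{i+1,j}=\tilde z_{i,j+1}-\tilde z_{i+1,j+1}\quad\text{at }d_{ij}\quad(1\le j<i),\tag{6}$$

$$\tilde z_{ii}-\tilde z_{i+1,i}=\lambda_i\ge0\quad\text{at }d_{ii}.\tag{7}$$

Here $\lambda_i>0$ implies $d_{ii}=D_{2i}$, and $\nu_{ii}>0$ implies $c_{ii}=0$. For a cell, $\nu_{ij}>0$ implies $t_{ij}=0$.

*Step 2: the sign pattern.* We show, by downward induction on $i$ and then on $j$, that all $\nu$ can be eliminated and that:

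- (a) for $j<i$, $z_{ij}\le z_{i,j+1}$ on $[d_{ij},\infty)$, and $\kappa_{ij}=\kappa_{i,j+1}$ if $w_{ij}=w_{i,j+1}$;
- (b) $\kappa_{i+1,j}\le\kappa_{ij}$ if $w_{i+1,j}=w_{ij}$.

For $j=i$, (7) gives $\tilde z_{ii}(d_{ii})\ge0$. If $\nu_{ii}>0$, then $d_{ii}=d_{i,i-1}$, and this is the only point at which $z_{ii}$ is evaluated in (6) and (7). We absorb $\nu_{ii}$ by lowering $t_{ii}$. Then (b) follows from (7).

For $j<i$, the chain property leaves two cases.

- Case A: $w_{i+1,j}=w_{i+1,j+1}$. Then (a) for row $i+1$ and (6) give $\tilde z_{ij}=z_{i,j+1}\ge0$ at $d_{ij}$.
- Case B: $w_{i,j+1}=w_{i+1,j+1}$. Then (b) at $(i,j+1)$ and (6) give $\tilde z_{ij}\ge z_{i+1,j}\ge0$ at $d_{ij}$.

In both cases $\nu_{ij}=0$. Next, (6) and (a) for row $i+1$ give $z_{ij}\le z_{i,j+1}$ at $d_{ij}$. This persists for larger $d$ because $w_{ij}\ge w_{i,j+1}$. If $w_{ij}=w_{i,j+1}$, Case A holds and gives the rest of (a). If $w_{ij}=w_{i+1,j}$, Case B holds and gives (b). The induction is complete.

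Define $g_{ii}=\kappa_{ii}-\kappa_{i+1,i}$ and, for $j<i$,

$$g_{ij}=\kappa_{ij}+\kappa_{i+1,j+1}-\kappa_{i+1,j}-\kappa_{i,j+1}.$$

We claim that

$$g_{ij}(s)\ge0\ \text{ for }s<t_{ij},\qquad g_{ij}(s)\le0\ \text{ for }s\ge t_{ij}.\tag{8}$$

This is clear for $j=i$. For $j<i$, the second inequality follows from (a) in Case A and from (b) in Case B. For the first, if $\kappa_{i+1,j}(s)=0$ then $g_{ij}(s)\ge w_{ij}-w_{i,j+1}\ge0$. Otherwise (a) forces $\kappa_{i+1,j+1}(s)=w_{i+1,j+1}$, and then $g_{ij}(s)\ge\beta_{ij}$.

*Step 3: comparison with a code.* Let $F_{ij}$ consist of $\phi_{11},\dots,\phi_{1i}$ and $\phi_{21},\dots,\phi_{2j}$, and put $f_{ij}(t)=I(F_{ij};Y_t)$. The chain rule gives, up to $o(1)$,

$$R(i,j)\ge[R_{11}-f_{10}(0)]+f_{ij}(0)+\sum_{\text{cells }(k,m)\le(i,j)}I(F_{k,m-1};F_{k-1,m}|F_{k-1,m-1}).$$

Subtracting from each summand the same information conditioned also on $Y_{t_{km}}$, and using $f_{l,l-1}\le f_{ll}$, we obtain

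$$\begin{aligned}\sum\beta_vR(v)+o(1)\ge{}&R_{11}-f_{10}(0)+\sum\beta_vf_v(0)+\sum_{l\ge2}w_{ll}[f_{l,l-1}-f_{ll}](t_{ll})\\&+\sum_{\text{cells}}w_{ij}[f_{i,j-1}+f_{i-1,j}-f_{i-1,j-1}-f_{ij}](t_{ij}).\end{aligned}\tag{9}$$

If each $f_v$ is replaced by $f(d_v,\cdot)$, the right side becomes $\sum\beta_vG_v=\sum\beta_vR(v)+\mu$. It remains to show that this replacement does not increase it by more than $o(1)$.

Consider a node with $j\ge1$, other than $(1,1)$. Write $d=d_{ij}$, $g=g_{ij}$ and $e(s)=\|\rho_{F_{ij}}(s)\|^{-2}-s$. By (2), its terms exceed their replacements by

$$\frac12\int_0^\infty g(s)\Big[\frac1{e(s)+s}-\frac1{d+s}\Big]ds.$$

If $t_{ij}=0$, then (6)–(8) force $g=0$. Otherwise put $e_*=e(t_{ij})$, a limit if $t_{ij}=\infty$. Since $e$ is nondecreasing, (8) bounds the expression below by

$$\frac12\int_0^\infty\frac{g(s)}{(d+s)^2}\,k(s)\,ds,\qquad k(s)=d-e_*+\frac{(d-e_*)^2}{e_*+s}.$$

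As $k$ is nonincreasing, (8) allows us to replace $k(s)$ by $k(t_{ij})$. By (6) and (7), the result is $0$ off the diagonal and $k(t_{ii})\lambda_i/(2d^2)$ on it. If $\lambda_i>0$, then $e_*\le d+o(1)$, so this is at least $-o(1)$.

For $2\le l\le L-1$, the hypothesis and (1) give $f_{l0}\to f(d_{l0},\cdot)$. The function $f_{L0}$ has a nonnegative coefficient, and the lower bound in (1) applies to it.

The nodes $(1,0)$ and $(1,1)$ remain. If $c_{11}>0$, then $t_{11}=\infty$, so the argument above covers $(1,1)$. The upper bound in (1) covers $(1,0)$, which has only negative coefficients. If $c_{11}=0$, the remaining terms are

$$R_{11}-f_{10}(0)+\beta_{11}f_{11}(0)+w_{21}[f_{11}-f_{10}](t_{21})\ge\beta_{11}R_{11}-o(1),$$

and $\beta_{11}R_{11}$ is their replacement. Hence $\mu\le0$.

**Forward.** For each cell there is a centered Gaussian triple $(V_1,V_2,V_3)$ with variances $a_0-a_k$, such that $V_3-V_k$ is independent of $V_k$ for $k=1,2$, and $I(V_1;V_2)=E_{ij}$. Indeed, a finite maximizer $t$ in (5) is a stationary point. In that case take a variable of variance $a_0+t$, two conditionally independent observations with errors $a_1+t$ and $a_2+t$, and the three conditional means. The joint error is $a_3+t$ by stationarity. If only $t=\infty$ maximizes, then $a_0+a_3\le a_1+a_2$, and we take $V_1$, $V_2$ and $V_3-V_1-V_2$ independent.

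Start with the path $U_{00}=0,U_{10},\dots,U_{L0},U_{L1},\dots,U_{LL},X$, having independent Gaussian increments and $\mathrm{Var}(X-U_v)=d_v$. For $j=1,\dots,L-1$ and then $i=L,\dots,j+1$, generate $U_{i-1,j}$ from $U_{i-1,j-1},U_{i,j-1},U_{ij}$ and fresh noise, so that the increments from $U_{i-1,j-1}$ form the above triple. Then replace $(i,j-1)$ on the path by $(i-1,j)$.

At each stage, the increments after a node $v$ of the path are independent of the variables already generated at nodes $\le v$. Variables generated later at such nodes are functions of these and of fresh noise. Writing $\mathcal U_v=(U_{v'})_{v'\le v}$, we get $\mathrm{mmse}(X|\mathcal U_v)=d_v$. Moreover, the rest of $\mathcal U_{i-1,j}$ is generated from $U_{i-1,j}$, $\mathcal U_{i-1,j-1}$ and fresh noise, so

$$I(\mathcal U_{i,j-1};\mathcal U_{i-1,j}|\mathcal U_{i-1,j-1})=I(V_1;V_2)=E_{ij}.$$

Apply Lemma 1 to the nodes, with rate $R_{1l}$ at $(l,0)$, rate $R_{2l}$ at $(l,l)$, and rate zero elsewhere. A down-set has the same rate as the smallest principal down-set containing it, so only principal ones matter. For the nodes $\le(i,j)$, the divergence is

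$$I(X;\mathcal U_{ij})+\sum_{(k,m)\le(i,j),\ m\ge1}I(U_{km};\mathcal U_{i,m-1}|U_{<(k,m)}).$$

Expanding $\mathcal U_{i,m-1}$ by rows $k'>k$, and summing first over $k$, gives $G_{ij}$. ∎

### B. The role of the hypothesis

Take $L=3$, $R_{21}=R_{12}=R_{13}=r>0$ and $a=e^{-2r}$. Require $D_{21}=a$ and $D_{22}=D_{13}=a^2$. This is achievable: let $\phi_{21}$ be an optimal code, let $\phi_{12}$ refine it, and let $\phi_{13}$ repeat $\phi_{21}$.

An array would need $d_{10}=1$, $d_{11}=a$, $d_{22}=a^2$ and $E_{21}=0$. Large $t$ in (5) then gives $d_{20}\ge1-a+a^2>a$. On the other hand, node $(3,2)$ with $t=0$ in (5) gives $3r\ge4r-f(d_{20},0)$, that is, $d_{20}\le a$. So the hypothesis cannot be dropped.

## V. Many Users and Many Layers

### A. A family of rate-distortion tuples

**Definition 3.** A *system* of length $m$ consists of weights $b_i>0$ and numbers $p_i\in(0,1)$, $1\le i\le m$, and a family $\mathcal I$ of intervals in $\{1,\dots,m\}$. It is *solvable* if, for every $\epsilon>0$, there are real orthogonal projections $P_1,\dots,P_m$ of some common size with

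$$|\tau(P_i)-p_i|\le\epsilon,\qquad\Big\|\sum_{i\in I}b_i(P_i-p_i)\Big\|\le\epsilon\quad(I\in\mathcal I).$$

To a system we attach a tuple for $7m$ descriptions, arranged in $m$ consecutive blocks of seven. In a block with parameters $(b,p)$, put $q=1-p$, $r_1=\frac12\log(1+b)$ and $r_0=\frac12\log(1+b/2)$. The rates are

$$pr_1,\quad q(r_1-r_0),\quad qr_0,\quad pr_0,\quad p(r_1-r_0),\quad qr_1,\quad pr_1.$$

The distortion constraints within the block are as follows.

| Descriptions | Distortion |
|---|---|
| $[3,4]$ | $1/(1+b/2)$ |
| $[3,3]$ | $p+q/(1+b/2)$ |
| $[4,4]$ | $q+p/(1+b/2)$ |
| $[1,3]$, $[2,5]$, $[4,6]$, $[6,7]$ | $1/(1+b)$ |
| $[2,3]$ | $p+q/(1+b)$ |
| $[4,5]$ | $q+p/(1+b)$ |
| $[1,6]$ | $1/(1+2b)$ |

For each $I\in\mathcal I$, the union of the blocks in $I$ must achieve $1/(1+b_I)$, where $b_I=\sum_{i\in I}(2+p_i)b_i$. Only intervals are constrained, so this is both an MSR tuple and an MD tuple.

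**Theorem 2.** The tuple of a system is achievable if and only if the system is solvable.

The converse must extract matrices from arbitrary codes. We first prepare some tools.

### B. Preliminaries for the converse

Fix a sequence of codes achieving the tuple. We pass to subsequences freely, and write $U\approx V$ for $\|U-V\|\to0$. From now on, messages are collections of descriptions.

A message $G$ is *tight with precision $b$* if $\mathrm{mmse}(X|G)\to d=1/(1+b)$ and $H(G)\to f(d,0)$. By (1),

$$h(Y_t|G)=\tfrac12\log2\pi e(d+t)+o(1),\quad\text{uniformly in }t\ge0.\tag{10}$$

In every block, $[3,4]$, $[1,3]$, $[2,5]$, $[4,6]$ and $[6,7]$ are tight, since their total rates meet the rate-distortion bound.

By monotonicity we may assume that $h_F(t)=\lim H(F|Y_t)$ exists for all $F$ and $t$. By (2) and (4), $h_F(t)+\frac12\log(1+t)$ is concave. Also $h_F(t)=O(t)$, since every description lies in a tight message. Hence

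$$J(F)=\lim_{t\to0}2h_F(t)/t$$

is finite. It is subadditive, and equals $b$ for a tight message of precision $b$.

For fixed $t$, the limit points of (2) lie between the one-sided derivatives of $2h_F$. We can therefore choose $s=s_n\to0$ so slowly that, for all $F$,

$$2H(F|Y_s)/s\to J(F),\qquad\|\sigma_F\|^2\to J(F),\qquad\text{where }\sigma_F=\rho_F(s)+\frac{Y_s}{1+s}.$$

For tight $G$, (3) now gives

$$\rho_G(t)\approx-\frac{Y_t-m_G}{d+t}\quad(t>0\text{ fixed, or }t=s),\qquad\sigma_G\approx\frac{m_G}d-bX.\tag{11}$$

The next lemma is a form of the Gaussian transportation inequality.

**Lemma 2.** Let $Z\in\mathbb R^n$ satisfy $\mathbb E[Z|C]=0$, $\|Z\|^2=\kappa$ and $h(Z|C)=\frac12\log2\pi e\kappa'$. Let $V$ arise from $Z$ by successive conditional expectations, each given $C$ and further variables. Then for every $W$,

$$\|\mathbb E[V|C,W]\|^2\le\kappa-\kappa'+2\kappa I(V;W|C).$$

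*Proof.* For $V=Z$, use $\mathrm{mmse}(Z|C,W)\ge\kappa'e^{-2I(Z;W|C)}$ and $\kappa'\le\kappa$. Suppose the claim holds for $V'$, and $V$ is such a conditional expectation of $V'$. Replace $W$ by a variable with the same joint law with $(C,V)$ that is independent of $V'$ given $(C,V)$. Then $\mathbb E[V'|C,W]=\mathbb E[V|C,W]$ and $I(V';W|C)\le I(V;W|C)$. ∎

We use this in three ways.

1. With $Z=X$: if $I(F;F')\to0$, then $\mathbb E[m_F|F']\approx0$.
2. With $C=Y_s$ and $Z=(X-Y_s/(1+s))/s$: if $I(F;F'|Y_s)=o(s)$, then $\mathbb E[\sigma_F|F',Y_s]\approx0$. We call such $F,F'$ *decoupled*. This property is equivalent to $J(F,F')=J(F)+J(F')$, and passes to subcollections.
3. With $C=G$ tight and $Z=X-m_G$: constant multiples of the resulting vectors $V$ are called *diffuse*. They satisfy $\|\mathbb E[V|G,W]\|^2\le\mathrm{const}\cdot I(V;W|G)+o(1)$.

**Lemma 3.** Let $G=(F_1,\dots,F_k)$, with $\sum J(F_i)\le b$ and $\mathrm{mmse}(X|G)\le1/(1+b)+o(1)$. Then $G$ is tight with precision $b$, the $F_i$ are decoupled, and $\sigma_G\approx\sum\sigma_{F_i}$.

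*Proof.* By (1), $1+J(G)\ge\lim e^{2H(G)}\ge1+b$. Subadditivity forces equality throughout. For any decoupled $F,F'$, we have $\langle\sigma_F,\sigma_{F'}\rangle\to0$, so (4) gives

$$\|\sigma_{(F,F')}-\sigma_F-\sigma_{F'}\|^2\to J(F,F')-J(F)-J(F')=0.\tag{12}$$

Apply this repeatedly. ∎

The next lemma replaces the Poincaré inequality, which need not hold for the law of $X$ given $G$. Conditioning on a weak Gaussian observation is borrowed from stochastic localization; see [21].

**Lemma 4.** Let $G$ be tight with distortion $d$. Fix $t$, let $r<t$ be fixed or equal to $s$, and put $x=(d+r)/(d+t)$. Let $V$ be a vector- or matrix-valued function of $(G,Y_r)$ with $\|V\|$ bounded. Let $O=\sqrt\epsilon\,V+N$, with $\epsilon>0$ fixed and $N$ independent standard Gaussian. Then

$$\mathrm{mmse}(V|G,O)\le\frac2\epsilon I(O;V|G)\le\frac{\mathrm{mmse}(V|G,Y_t)}{1-x}+o(1).\tag{13}$$

If $V$ is diffuse, then

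$$\|\mathbb E[V|G,Y_t]\|^2\le x\|V\|^2+o(1).\tag{14}$$

*Proof.* Put $i=I(O;V|G)=I(O;Y_r|G)$. By the I-MMSE identity [22], $2i$ is the integral of the decreasing mmse over signal-to-noise ratios in $[0,\epsilon]$. This gives the first inequality. The EPI given $(G,O)$, with (10), gives

$$I(O;Y_t|G)\le-\tfrac12\log(1-x+xe^{-2i})+o(1)\le xi+o(1).$$

Hence

$$(1-x)i-o(1)\le I(O;V|G,Y_t)\le\tfrac\epsilon2\mathrm{mmse}(V|G,Y_t),$$

which proves (13). For diffuse $V$, we have $\mathrm{mmse}(V|G,O)\ge\|V\|^2-\mathrm{const}\cdot\epsilon-o(1)$, since $i\le\epsilon\|V\|^2/2$. Let $n\to\infty$ and then $\epsilon\to0$. ∎

**Lemma 5.** Let $G$ be tight with distortion $d$, fix $t>0$, and suppose $I(O;X|G,Y_t)\to0$. Put $\Sigma=\mathrm{Cov}(X|G,O,Y_t)$ and $\kappa=dt/(d+t)$. Then the positive part $(\kappa I-\Sigma)_+$ tends to $0$ in norm.

*Proof.* Linear estimation gives $\mathbb E\tau(\Sigma)\le\kappa+o(1)$. By (10),

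$$h(X|G,Y_t)=h(X|G)+h(B_t)-h(Y_t|G)\to\tfrac12\log2\pi e\kappa,$$

so $\mathbb E\tau(\log\Sigma)\ge\log\kappa-o(1)$. Thus $\mathbb E\tau(\Sigma/\kappa-I-\log(\Sigma/\kappa))\to0$. Now use $y-1-\log y\ge\frac12(1-y)_+^2$. ∎

### C. Rigidity

A pair $(F,F')$ is a *$(b,p)$-split* if $G=(F,F')$ is tight with precision $b$, the two messages are decoupled, $I(F;F')\to0$, and

$$\|m_F\|^2\to p\delta,\qquad\|m_{F'}\|^2\to q\delta.$$

Here $\delta=1-d=bd$ and $q=1-p$. Since $\langle m_F,m_{F'}\rangle\to0$,

$$\|m_G-m_F-m_{F'}\|^2=\delta-\|m_F\|^2-\|m_{F'}\|^2+o(1).\tag{15}$$

So $m_G\approx m_F+m_{F'}$. By (15), it also suffices to check the two norm conditions as lower bounds.

Put $u_F=(m_F/d-\sigma_F)/b$. By (11) and (12), $u_F+u_{F'}\approx X$. By Lemma 2, each of $m_F,\sigma_F$ is asymptotically orthogonal to each of $m_{F'},\sigma_{F'}$. Also $\sigma_F$ is orthogonal to $Y_s\approx X$, and $\rho_F(s)$ is orthogonal to $m_F$. Therefore

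$$\lim\|u_F\|^2=\lim\langle u_F,X\rangle=p,\qquad J(F)=\lim\langle\sigma_F,\sigma_G\rangle=\lim\langle\sigma_F,m_F\rangle/d=pb.\tag{16}$$

The following is the main step. Its use of posterior covariances is in the spirit of [23].

**Lemma 6.** Let $(F,F')$ be a $(b,p)$-split and $(F_+,F'_+)$ a $(b_+,p)$-split, with $b_+>b$, $F\subset F_+$ and $F'\subset F'_+$. Put $G=(F,F')$. Along a subsequence, the following holds for almost every $t>0$. There are a variable $O$, formed from $(G,Y_s)$ and independent noise, and a projection $P=P(G,O)$, such that

$$I(O;X,B|G)\to0,\qquad\mathbb E\tau(P)\to p,$$

and $\sigma_{F_+}+b_+PX$ is $\approx$ a function of $(F_+,F',O,Y_t)$.

*Proof.* Put $Z=X-m_G$ and $d_+=1/(1+b_+)$.

*Step 1: the nested splits.* We have $u_F-u_{F_+}\approx u_{F'_+}-u_{F'}$, and the two sides are asymptotically orthogonal. Hence $u_{F_+}\approx u_F$, that is,

$$\sigma_{F_+}\approx m_{F_+}/d_+-b_+u_F.\tag{17}$$

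Apply (12) to $(F_+,F')$ and to $(F,F')$, and condition on $(G,Y_s)$. By (4), this gives $\mathbb E[\sigma_{F_+}|G,Y_s]\approx\sigma_F$. Conditioning (17) in the same way, and using $1/d_+-1/d=b_+-b$, gives

$$u_F-m_F\approx\frac{\mathbb E[\alpha|G,Y_s]}{d_+(b_+-b)},\qquad\alpha=m_{F_+}-m_F.$$

Let $\alpha'=m_{F'_+}-m_{F'}$ and $\hat\alpha=\mathbb E[Z|G,F_+]$. Since $\alpha+\alpha'\approx\mathbb E[Z|F_+,F'_+]$,

$$\|\alpha-\hat\alpha\|^2=\langle\alpha',\hat\alpha\rangle-\langle\alpha',\alpha\rangle+o(1).$$

Both inner products tend to zero by Lemma 2, because $I(F_+;F'_+|G)\le I(F_+;F'_+)\to0$. Thus $\alpha\approx\hat\alpha$, and $u_F\approx m_F+\xi$ for a diffuse function $\xi$ of $(G,Y_s)$. Likewise $u_{F'}\approx m_{F'}+\xi'$. By (16),

$$\xi+\xi'\approx Z,\qquad\|\xi\|^2\to pd,\qquad\langle\xi,Z\rangle\to pd,$$

and symmetrically for $\xi'$ with $q$.

*Step 2: positive noise levels.* For fixed $t$, put $x=d/(d+t)$, $\lambda=1/(1+t)$ and $\xi_t=\mathbb E[\xi|G,Y_t]$, and define $\xi'_t$ similarly. By (11),

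$$\xi_t+\xi'_t\approx\mathbb E[Z|G,Y_t]\approx x(Y_t-m_G).$$

With $e(t)=\langle\xi_t,\xi'_t\rangle$, it follows that

$$\|\xi_t\|^2=xpd-e(t)+o(1),\qquad\|\xi'_t\|^2=xqd-e(t)+o(1).$$

By (14), $e(t)\ge-o(1)$.

Next, $\rho_F(s)\approx-\xi/d-\xi'-m_{F'}$ and $\rho_G(s)\approx-(\xi+\xi')/d$. Combine these with weights $\lambda$ and $1-\lambda$. By (4), $\rho_F(t)\approx\mathbb E[V_t|F,Y_t]$, where

$$V_t=-\xi_t/d-\lambda(\xi'_t/x+m_{F'}).$$

Since $1/d-\lambda/x=b\lambda$, expanding the square gives

$$\|V_t\|^2=\frac p{d+t}+\frac q{1+t}-b^2\lambda^2e(t)+o(1).$$

Define $V'_t$ symmetrically. Then (2) and (11) yield

$$2\tfrac d{dt}I(F;F'|Y_t)=-2b^2\lambda^2e(t)-\|V_t-\rho_F(t)\|^2-\|V'_t-\rho_{F'}(t)\|^2+o(1).$$

All terms are bounded on bounded subsets of $t\ge s$. The information is nonnegative, and tends to $0$ at $t=s$. Integrating, we find that along a subsequence, for almost every $t$,

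$$e(t)\to0,\qquad\rho_{F'}(t)\approx V'_t.\tag{18}$$

Fix $t$ such that (18) holds at both $t$ and $t/2$.

*Step 3: linearity in the noise.* Put $w_r=(d+r)\xi_r/d$. For $r\in\{s,t/2,t\}$ we have $\|w_r\|^2=p(d+r)+o(1)$. For $r\in\{s,t/2\}$, the vector $\chi=\mathbb E[w_t|G,Y_r]$ is diffuse, so (14) gives

$$\|\chi\|^2=\langle\mathbb E[\chi|G,Y_t],w_t\rangle\le\sqrt{\tfrac{d+r}{d+t}}\,\|\chi\|\,\|w_t\|+o(1).$$

Thus $\|\chi\|^2\le p(d+r)+o(1)$. Also $\langle\chi,w_r\rangle=\langle w_t,w_r\rangle=p(d+r)+o(1)$, because $\xi_t=\mathbb E[\xi_r|G,Y_t]$. Hence $\chi\approx w_r$.

Given $(G,Y_s)$, the increment $\Delta=B_t-B_s$ is exactly Gaussian. Expand $w_t$ in Hermite polynomials of $\Delta$, and let $W_k$ be the squared norm of the part of degree $k$. With $\theta=(t/2-s)/(t-s)\le1/2$, we have just shown that

$$\sum_{k\ge1}W_k\to pt,\qquad\sum_{k\ge1}\theta^kW_k\to pt/2.$$

So $\sum_{k\ge2}W_k\to0$. Put $\mathcal T[V]=\mathbb E[V\Delta^{\mathsf T}|G,Y_s]/(t-s)$ and $T=\mathcal T[w_t]$. Then

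$$w_t\approx\xi+T\Delta,\qquad\|T\|^2\to p.\tag{19}$$

The symmetric construction gives $w'_t$ and $T'$ with $\|T'\|^2\to q$. By Bessel's inequality, $\mathcal T$ preserves $\approx$. Since $w_t+w'_t\approx Y_t-m_G$, we get $T+T'\approx I$, and hence $\langle T,T'\rangle\to0$.

*Step 4: $T$ is nearly a projection.* With $c=1/(d+t)-\lambda>0$, (18) reads

$$\rho_{F'}(t)\approx-\frac{Y_t-m_G}{d+t}+cw_t-\lambda m_F.$$

Apply $\mathcal T$ and integrate by parts. The Jacobian of $\rho_{F'}(t)$ in $Y_t$ is $\mathrm{Cov}(X|F',Y_t)/t^2-I/t$. With $\kappa$ as in Lemma 5, this gives

$$ct^2T\approx\mathbb E[\mathrm{Cov}(X|F',Y_t)-\kappa I\mid G,Y_s].$$

Now $\mathrm{Cov}(X|F',Y_t)\succeq\mathbb E[\mathrm{Cov}(X|G,Y_t)|F',Y_t]$. By Lemma 5, $T$ is therefore $\approx$ a symmetric positive semidefinite matrix. So is $T'\approx I-T$. Clipping eigenvalues gives $T\approx S$ with $0\preceq S\preceq I$ and $\langle S,I-S\rangle\to0$. Since $\min(y,1-y)^2\le y(1-y)$ on $[0,1]$, $T$ is $\approx$ a projection.

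*Step 5: $T$ carries little information.* By (19) and Bessel's inequality,

$$T\approx\tfrac2t\,\mathbb E[w_t(B_t-B_{t/2})^{\mathsf T}\mid G,Y_s,Y_{t/2}].$$

The right side is a function of $(G,Y_{t/2})$ alone. Apply (13) to $V=T$, with $\epsilon=1$ and noise levels $s$ and $t/2$. For $O=T+N$, we obtain $I(O;X,B|G)\to0$ and $T\approx\mathbb E[T|G,O]$.

Let $P$ be a projection nearest to this conditional mean. Then $P\approx T$ and $\mathbb E\tau(P)\to p$. As $\Delta$ is independent of $(T,P)$, we have $T\Delta\approx P\Delta\approx P(Y_t-X)$. Hence

$$u_F-PX\approx m_F+w_t-PY_t.$$

Substituting in (17) completes the proof. ∎

### D. Proof of Theorem 2

**Converse.** Consider a block with parameters $(b,p)$. By Lemma 3 applied to $[1,6]$, the messages $[1,3]$ and $[4,6]$ are decoupled. The entropy of $[2,5]$ tends to the sum of its rates, so $I([2,3];[4,5])\to0$. By the table and (15), $([4,4],[3,3])$ is a $(b/2,p)$-split, and $([4,5],[2,3])$ is a $(b,p)$-split. Lemma 6 gives $O_i$ and $P_i$ for each block $i$, with a common $t$ and independent noises.

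Let $I\in\mathcal I$, and let $G_I$ be the union of its blocks. Cut each block into $[1,3]$, $[4,5]$ and $[6,7]$. By (16), these pieces have $J$ equal to $b_i$, $p_ib_i$ and $b_i$, and the total is $b_I$. By Lemma 3, $G_I$ is tight and $\sigma_{G_I}$ is $\approx$ the sum of the $\sigma$'s of the pieces.

Insert (11) for the tight messages and Lemma 6 for the middle pieces. With $O=(O_i)_{i\in I}$ and $M=\sum_{i\in I}b_i(P_i-p_i)$, we find that $MX$ is $\approx$ a function of $(G_I,O,Y_t)$. The matrix $M$ is a function of $(G_I,O)$ and has bounded operator norm. Hence

$$\mathbb E\,\tau\big(M\,\mathrm{Cov}(X|G_I,O,Y_t)\,M\big)\to0.$$

The $O_i$ are independent given $(X,B)$, and $G_I$ is a function of $X$. So

$$I(O;X|G_I,Y_t)\le I(O;X,B|G_I)\le\sum_{i\in I}I(O_i;X,B|G_I)\to0.$$

Lemma 5 now gives $\|M\|\to0$.

Thus the random projections satisfy the conditions of Definition 3 in the mean. A direct sum of many independent samples of $(P_1,\dots,P_m)$ satisfies them deterministically, by the law of large numbers.

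**Forward.** Take projections as in Definition 3, and a source block of their size. In a block with projection $P$, put $Q=I-P$. Let description $v$ carry $U_v=A_v(\sqrt{\gamma_v}X+N_v)$, with independent standard Gaussian noises, where $(A_v,\gamma_v)$ runs through

$$(P,b),\ (Q,\tfrac b2),\ (Q,\tfrac b2),\ (P,\tfrac b2),\ (P,\tfrac b2),\ (Q,b),\ (P,b).$$

Order description 3 below 2, and 4 below 5. Every constrained interval is then a down-set. By conditional independence, Lemma 1 requires only $R_v\ge I(X;U_v|U_{<v})$. These are the listed rates with $\tau(P)$ in place of $p$.

A down-set $S$ achieves distortion $\tau\big((I+\sum_{v\in S}\gamma_vA_v)^{-1}\big)$. This gives the table, and a whole block contributes $2bI+bP$ to the sum. Letting $\epsilon\to0$ gives all the constraints. ∎

## VI. Two Impossibility Results

A sequence of increasingly accurate solutions of a system gives an exact solution in a tracial ultraproduct of matrix algebras. This is a von Neumann algebra with a faithful trace $\tau$. Projections in it, and finite families of projections with sum $1$, lift to matrices of the same kind [24]. In particular, a nonzero corner is again such an ultraproduct. Complex matrix solutions yield real ones of twice the size.

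### A. No finite formula

Call a set *elementary* if it is defined by a first-order formula over the reals using constants, arithmetic, order and the exponential function. This covers the region of [1], the conditions of Theorem 1, and any region given by finitely many information inequalities in jointly Gaussian vectors of bounded dimension. Convex hulls and closures of elementary sets are elementary. By Wilkie's theorem [25], an elementary subset of $\mathbb R$ is a finite union of points and intervals.

**Theorem 3.** If $K,L,N\ge28$, then neither $\mathcal Q_{K,L}$ nor $\mathcal M_N$ is elementary.

*Proof.* Take $m=4$, $b_i=1$, $p_i=p\in(0,\frac12)$ and $\mathcal I=\{[1,4]\}$. The tuple is an elementary function of $p$. By Theorem 2 and Wilkie's theorem, it suffices to show that the system is solvable exactly when $p=\frac12-\frac1{2k}$ for an integer $k\ge2$. This is essentially the four-projection theorem of [11], and we recall the argument. Put $\alpha=4p$ and $\eta=2-\alpha$.

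Suppose $P_1+\dots+P_4=\alpha$. For projections $P,Q$, the operators $P+Q-1$ and $P-Q$ anticommute, and their squares sum to $1$. So the spectrum of $P+Q$ in $(0,2)$ is invariant under $\lambda\mapsto2-\lambda$. Let $\Lambda\subset[0,\alpha]$ be the union of the spectra of $P_1+P_2$ and $P_3+P_4$. It is also invariant under $\lambda\mapsto\alpha-\lambda$. Hence $0<\lambda\in\Lambda$ implies $\lambda-\eta\in\Lambda$. It follows that $\Lambda\subset\eta\mathbb Z$, so $\alpha\in\eta\mathbb Z$ and $\eta=2/k$.

Conversely, let $\eta=2/k$, and let $H=\mathrm{diag}(0,\,2-2\eta,\,2\eta,\,2-4\eta,\,4\eta,\dots)$ have size $k$. Both $H$ and $\alpha I-H$ are direct sums of zeros and blocks $\mathrm{diag}(\lambda,2-\lambda)$ with $0\le\lambda\le2$. So each is a sum of two projections. The direct sum of the four cyclic shifts of this quadruple has equal traces. ∎

### B. No algorithm

**Theorem 4.** There is a constant $N_0$ such that, for any fixed $K,L\ge N_0$, the rational points outside $\mathcal Q_{K,L}$ do not form a recursively enumerable set. The same holds for $\mathcal M_N$ with $N\ge N_0$.

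In particular, achievability of rational tuples is undecidable, and the distance to the region is not computable. No characterization, single-letter or otherwise, can be evaluated by an algorithm to arbitrary accuracy.

We use the following form of $\mathrm{MIP}^*=\mathrm{RE}$ [12], stated in [13, Theorem 1.1]. From a Turing machine one can compute a finite synchronous game with two properties. If the machine halts, some finite-dimensional projective measurements $(\Pi^x_a)_a$, played with probabilities $\tau(\Pi^x_a\Pi^y_b)$, win with probability $1$. Otherwise, all such strategies win with probability at most $1/2$.

The task is to encode the game in a system of bounded length. Keeping the size fixed by moving the input into numerical parameters follows [16], though the encoding here is different. Representing operators as blocks of projections is classical [26].

*Proof.* *Step 1: equations with coefficients $0$ and $1$.* A perfect strategy consists of projections with $\sum_a\Pi^x_a=1$ that are orthogonal on the rejected answer pairs. Orthogonality is the equation $\Pi+\Pi'+\Pi''=1$ with a new projection $\Pi''$. The condition $\Pi=0$ is orthogonality to a new projection equal to $1$.

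After padding, we have a prime $\ell$ and equations

$$\sum_{x=0}^{\ell-1}\gamma_{x+\ell y}\Pi_x=1\qquad(0\le y<\ell),\tag{20}$$

with $\gamma_j\in\{0,1\}$ and not all rows equal. They have a matrix solution if the machine halts. Otherwise, by lifting, they have no solution in any matrix ultraproduct.

Put $M=\ell^2$ and extend $\gamma$ periodically. Its least period is $M$. So the rational numbers $\theta_j=3\sum_{i\ge0}\gamma_{j+i}5^{-i-1}$, $j\in\mathbb Z_M$, are distinct. They satisfy $5\theta_j=3\gamma_j+\theta_{j+1}$.

*Step 2: a fixed list of relations.* Consider unitaries $U,V$, projections $A,E,\Gamma,\Lambda$, and self-adjoint contractions $D,H,H'$. Require that $V$ commute with $U,A,\Lambda$, that $D$ commute with $A,\Gamma$, and that

$$\begin{gathered}5D=3\Gamma+UDU^*,\qquad DE=\theta_0E,\qquad DV^*E=\theta_\ell V^*E,\\ \Lambda E=E,\qquad H\Lambda=0,\\ E-\tfrac1M=H'-UH'U^*,\qquad\Gamma A-\tfrac1\ell=UHU^*-H.\end{gathered}\tag{21}$$

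Only four coefficients depend on the machine.

A matrix solution of (20) gives one of (21), with blocks indexed by $j\in\mathbb Z_M$. Let $U$ shift $j$ to $j-1$, and let $V=U^\ell$. Let $D,\Gamma,A$ be block diagonal with entries $\theta_j$, $\gamma_j$ and $\Pi_{j\bmod\ell}$. Let $E$ indicate $j=0$, and let $\Lambda$ indicate the multiples of $\ell$. Put $H'_j=(j-1)/M$ for $1\le j\le M$. Let $H_j$ be the sum of $\gamma_iA_i-1/\ell$ over the indices $i$ preceding $j$ in its row.

Conversely, take a solution of (21) in a matrix ultraproduct. Then $\tau(E)=1/M$. Also $D\ge2/5$ on the range of $\Gamma$, and $D\le1/5$ on its kernel. So $D\xi=\theta_j\xi$ implies $\Gamma\xi=\gamma_j\xi$, and then $DU^*\xi=\theta_{j+1}U^*\xi$.

Thus $E_j=U^{-j}EU^j$ lies in the $\theta_j$-eigenspace of $D$. The projections $E_0,\dots,E_{M-1}$ are orthogonal and have total trace $1$, so they are the spectral projections of $D$. It follows that they commute with $A$, and that $V^*E_jV=E_{j+\ell}$. Hence $E_{\ell y}\le\Lambda$ and $HE_{\ell y}=0$.

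Put $\Pi_j=U^jAE_jU^{-j}$, a projection below $E$. The last relation in (21) gives

$$\gamma_j\Pi_j-E/\ell=U^{j+1}HE_{j+1}U^{-j-1}-U^jHE_jU^{-j}.$$

Summing over a row gives $\sum_x\gamma_{x+\ell y}\Pi_{x+\ell y}=E$. Conjugation by $U^\ell V^*$ fixes $E$ and sends $\Pi_j$ to $\Pi_{j+\ell}$. So $\Pi_0,\dots,\Pi_{\ell-1}$ solve (20) in the corner $E$.

*Step 3: linear relations among projections.* Write each self-adjoint generator as $(u+u^*)/2$ with $u$ unitary, and introduce a letter for each word that occurs. The relations become a bounded number of equations among unitaries, of the forms $u_au_b=u_c$ and $\sum r_au_a=0$ with $r_a$ rational. Include a letter for $1$, with the equations $u_au_1=u_1u_a=u_a$.

Take projections $e_1+e_2+e_3=1$. For each letter $a$ and each $i<j$, take a self-adjoint $T^a_{ij}$, and require that

$$\tfrac12(e_i+e_j\pm T^a_{ij})\quad\text{and}\quad\tfrac12\big(e_i+e_j+\tfrac35T^a_{ij}+\tfrac45(e_i-e_j)\big)$$

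be projections. The first two conditions say that $T^a_{ij}$ is a symmetry on $e_i+e_j$. The third says that it anticommutes with $e_i-e_j$. So $T^a_{ij}=v^a_{ij}+(v^a_{ij})^*$, where $v^a_{ij}$ is a partial isometry from $e_j$ onto $e_i$.

For each equation $u_au_b=u_c$, require that $\frac13(1+T^a_{12}+T^b_{23}+T^c_{13})$ be a projection. This holds exactly when $v^a_{12}v^b_{23}=v^c_{13}$. For each linear equation, require $\sum r_aT^a_{12}=0$. If the three corners are identified through the $v^1_{ij}$, then $v^a_{12}=v^a_{23}=v^a_{13}$, and these unitaries solve the equations in the corner $e_1$. Conversely, unitary solutions give such $3\times3$ block matrices.

All these projections have trace $1/3$. Eliminating the $T$'s leaves a bounded number of relations

$$\sum_{j=1}^ga_j(P_j-\tfrac13)=0,\tag{22}$$

with rational coefficients, among a bounded number $g$ of projections of trace $1/3$.

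*Step 4: intervals.* Let $\mathcal A$ consist of $0,1,2$ and all coefficients in (22). Join two points of $\mathcal A^g$ if they differ in exactly one coordinate. Choose a walk of bounded length that starts at $0$ and uses every edge.

A step that changes a coordinate by $h$ gets weight $|h|$. It gets trace $1/3$ if $h>0$, and $2/3$ if $h<0$. Let $\mathcal I$ contain every interval of steps that starts and ends at the same point. For each relation (22), add an interval from the start to a visit of its coefficient vector.

A solution of (22) solves this system: use $P_j$ or $1-P_j$ on the steps in coordinate $j$.

Conversely, take an exact solution of the system. The partial sums of $b_i(P_i-p_i)$ define a function $S$ on $\mathcal A^g$ with $S(0)=0$. Every difference quotient of $S$ along a coordinate line is a projection of trace $1/3$, minus $1/3$. For three points on a line, the outer quotient is a proper convex combination of the other two. Projections are extreme among positive contractions, so the three agree. Thus $S$ is affine along each line.

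The slope of $S$ in coordinate $j$ is then affine in every other coordinate. After adding $1/3$ it is a projection at three or more points, so it is constant by the same argument. Hence $S(a)=\sum a_j(P_j-\frac13)$ for projections $P_j$ of trace $1/3$, and (22) holds.

*Step 5: conclusion.* From a Turing machine we have computed a rational system, of length at most an absolute constant $m_0$, that is solvable exactly when the machine halts. Put $N_0=7m_0$. By Theorem 2, its tuple $z$ lies in $\mathcal Q_{K,L}$ exactly when the machine halts.

The coordinates of $z$ are computable. The region is closed and increasing, so $z$ lies outside it exactly when some rational point outside it exceeds $z$ in every coordinate. An enumeration of the rational points outside the region would therefore enumerate the machines that never halt, which is impossible. The argument for $\mathcal M_N$ is the same. ∎

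## VII. Conclusion

The Gaussian MSR region of [1] extends to two users and any number of layers when the weaker user suffers no loss in the intermediate layers. It has no computable extension to all $K$ and $L$, because optimal codes for a scalar memoryless source can be forced to solve arbitrary equations in projections. The same obstruction applies to Gaussian multiple descriptions.

We have not optimized the constant $28$ or evaluated $N_0$. The small cases remain open, including the unrestricted region $\mathcal Q_{2,3}$ and the three-description region $\mathcal M_3$.
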